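\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}

\title{A short proof of the selection threshold\\ in the $\Lambda$-Wright-Fisher model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $\Lambda$-Wright-Fisher model with selection coefficient $\alpha$, the weaker allele dies out almost surely if and only if $\alpha\geq-\int_0^1\log(1-z)z^{-2}\Lambda(dz)$. This is a theorem of Foucart, completed in the case of equality by Griffiths. We deduce it from one computation, that of the generator of the frequency process on the function $g(x)=1-(1-x)^p$. At and above the threshold, $g$ is superharmonic for every $p\in(0,1)$. Below the threshold, $e^{\lambda g}$ is subharmonic for a small $p$ and a large $\lambda$. The proof covers every $\Lambda$ and uses neither a dual process nor stopping times.
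\end{abstract}

\section{Introduction and main result}

We begin with the model. Fix $\alpha\geq 0$ and a measure $\Lambda$ on $(0,1]$ with total mass $m\in(0,\infty)$, and write $\nu(dz):=z^{-2}\Lambda(dz)$. An atom at $1$ is allowed; for an atom at $0$, see Remark \ref{atom}. Take a Poisson measure on $\mathbb{R}_+\times[0,1]\times(0,1]$ with intensity $ds\otimes du\otimes\nu(dz)$, and call $\bar{\mathcal M}$ its compensated version. The $\Lambda$-Wright-Fisher process with selection, started at $x\in[0,1]$, is the $[0,1]$-valued solution of
\begin{equation}\label{SDE}
X_t=x+\int_{[0,t]\times[0,1]\times(0,1]}z\left(1_{u\leq X_{s-}}-X_{s-}\right)\bar{\mathcal M}(ds,du,dz)-\alpha\int_0^tX_s(1-X_s)\,ds .
\end{equation}
Its law is denoted by $\PP_x$. For its construction, see Dawson and Li \cite{DL} and Bah and Pardoux \cite{BP}. One reads $X_t$ as the proportion of the population that carries the weaker of two alleles. Two forces act on it.
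\begin{itemize}
\item At rate $\nu(dz)$, the offspring of a random parent replace a fraction $z$ of the population. This sends a frequency $x$ to $x+z(1-x)$ with probability $x$, and to $(1-z)x$ with probability $1-x$.
\item Selection lowers a frequency $x$ at speed $\alpha x(1-x)$.
\end{itemize}
The stochastic integral in \eqref{SDE} is a square-integrable martingale, because $\int z^2\nu(dz)=m$. So $(X_t,t\geq0)$ is a bounded supermartingale. It converges almost surely, and its limit satisfies $\E_x[X_\infty]\leq x$. Our aim is a short proof of the following result.

\begin{theorem}[Foucart \cite{F}; Griffiths \cite{G} for $\alpha=\alpha^\star$]\label{main}
Set $\alpha^\star:=-\int_{(0,1]}\log(1-z)\,\nu(dz)\in(0,\infty]$. For every $x\in(0,1)$,
\begin{itemize}
\item[1)] if $\alpha<\alpha^\star$, then $0<\PP_x[X_\infty=0]<1$;
\item[2)] if $\alpha\geq\alpha^\star$, then $\PP_x[X_\infty=0]=1$.
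\end{itemize}
\end{theorem}

\begin{remark}\leavevmode
\begin{itemize}
\item The threshold was announced by Der, Epstein and Plotkin \cite{DEP1,DEP2}, who proved it for a Dirac mass $\Lambda$ by analysing the generator of $(X_t,t\geq 0)$.
\item Foucart \cite[Theorem 1.1]{F} treats every $\Lambda$ and every $\alpha\neq\alpha^\star$. He passes by moment duality to a branching-coalescing chain. He then shows that this chain does not explode, that it is positive recurrent if $\alpha<\alpha^\star$ (with the help of estimates of Herriger and M\"ohle \cite{HM}), and that it is transient if $\alpha>\alpha^\star$. These properties of the chain are neither used nor reproved here.
\item The closest earlier proof is that of Griffiths \cite[Theorem 3]{G}, who also works with the generator of $(X_t,t\geq0)$. His argument includes the critical case and is given for $\alpha^\star<\infty$. It rests on a representation of the jump part of the generator as a second derivative evaluated at a random point. We need no such representation, and neither $\alpha=\alpha^\star$ nor $\alpha^\star=\infty$ calls for a separate argument.
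\item Extensions to richer models rely on moment duality \cite{GS}, on Bernstein duality \cite{CHS,H}, or on Siegmund duality and comparison with L\'evy processes \cite{CHV}.
\item Our test functions have precedents. After division by $p$, the function $1-(1-x)^p$ is a bounded approximation of $-\log(1-x)$, and logarithms have served as test functions for these processes in \cite{G} and \cite[Lemma 5.1]{GSm}. The exponential is modelled on Kimura's fixation formula \cite{K}. For a different family of population processes, Ji, Xiong, Xu and Yang \cite{JXXY} use $1-e^{-\lambda s^p}$ with $\lambda$ large to turn a Lyapunov inequality for $s^p$ near $0$ into a global one. Lemma \ref{lower} below uses the same device.
\end{itemize}
\end{remark}

\begin{example}\label{ex}
For $\Lambda(dz)=z^2dz$ one finds $\alpha^\star=1$, so the weaker allele can survive exactly when $\alpha<1$. For $\Lambda(dz)=dz$ one finds $\alpha^\star=\infty$, and it can survive whatever the value of $\alpha$.
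\end{example}

Our only tool is It\^o's formula. For a function $f$ on $[0,1]$, set
\[D_zf(x):=x\big[f(x+z(1-x))-f(x)\big]+(1-x)\big[f((1-z)x)-f(x)\big].\]
This is the mean increment of $f$ under a centred jump, so $D_zf\geq0$ whenever $f$ is convex. The generator of $(X_t,t\geq0)$ is
\[\A f:=Jf-\alpha Sf,\qquad Jf(x):=\int D_zf(x)\,\nu(dz),\qquad Sf(x):=x(1-x)f'(x).\]
We agree that $Sf(1)=0$, so that $Jf$ and $Sf$ vanish at $0$ and at $1$. The derivatives of our test functions blow up at $1$. The next lemma shows that this does no harm when the Taylor coefficients are non-negative.

\begin{lemma}\label{tool}\leavevmode
\begin{itemize}
\item[1)] Let $f(x)=\sum_{n\geq0}c_nx^n$ on $[0,1]$, with $c_n\geq0$ and $\sum c_n<\infty$. If $\A f\geq0$ on $(0,1)$, then $\E_x[f(X_\infty)]\geq f(x)$. If $\A f\leq0$ on $(0,1)$, then $\E_x[f(X_\infty)]\leq f(x)$.
\item[2)] Almost surely, $X_\infty\in\{0,1\}$.
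\end{itemize}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{tool}]
1) Suppose first that $f(x)=x^n$. In It\^o's formula for $f(X_t)$, the integrand against $\bar{\mathcal M}$ is bounded in absolute value by $nz$, so that term is a martingale. Taking expectations gives
\begin{equation}\label{ito}
\E_x[f(X_t)]+\alpha\,\E_x\left[\int_0^tSf(X_s)\,ds\right]=f(x)+\E_x\left[\int_0^tJf(X_s)\,ds\right].
\end{equation}
For a monomial, $f$, $Sf$ and $D_zf$ are all non-negative. By Tonelli's theorem, \eqref{ito} therefore extends to every $f$ as in the statement. Both sides are finite, since $nx^n(1-x)\leq1$ implies $Sf\leq f(1)$. Hence $\E_x[f(X_t)]-f(x)=\E_x[\int_0^t\A f(X_s)ds]$. Let $t\to\infty$ and use that $f$ is bounded and continuous.

2) Apply \eqref{ito} to $f(x)=x$ if $\alpha>0$. If $\alpha=0$, apply it to $f(x)=x^2$, for which $Jf(x)=mx(1-x)$. Either way $\E_x[\int_0^\infty X_s(1-X_s)ds]<\infty$, which forces $X_\infty(1-X_\infty)=0$.
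\end{proof}

\section{Test functions and study of $(X_t,t\geq0)$}

Write $h(x):=\PP_x[X_\infty=1]$. By Lemma \ref{tool}, $\PP_x[X_\infty=0]=1-h(x)$ and $h(x)=\E_x[X_\infty]\leq x$. It remains to decide when $h(x)>0$. For $p\in(0,1)$, put
\[g(x):=1-(1-x)^p,\qquad \phi(p):=\int g(z)\,\nu(dz)\in(0,\infty].\]
The binomial series $g(x)=px+\frac{p(1-p)}{2}x^2+\cdots$ has non-negative coefficients with sum $1$. Thus $g$ is convex, $g(x)\geq px$, and Lemma \ref{tool} applies both to $g$ and to $e^{\lambda g}$ for $\lambda>0$.

\subsection{The generator on a power function}

\begin{lemma}\label{power}
For $x\in(0,1)$,
\[\A g(x)=x(1-x)^p\,\big(K(x)-\alpha p\big),\]
where $0\leq K(x)\leq\phi(p)$ and $K(x)\to\phi(p)$ as $x\to1$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{power}]
With $r:=x/(1-x)$, the two increments of $g$ are
\begin{equation}\label{jumps}
\begin{aligned}
g(x+z(1-x))-g(x)&=(1-x)^p\,g(z),\\
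g((1-z)x)-g(x)&=-(1-x)^p\big((1+rz)^p-1\big).
\end{aligned}
\end{equation}
Their weights are $x$ and $1-x=x/r$, whence
\[D_zg(x)=x(1-x)^p\left[g(z)-\frac{(1+rz)^p-1}{r}\right].\]
Let $K(x)$ be the $\nu$-integral of the bracket. Since $Sg(x)=px(1-x)^p$, the formula for $\A g$ follows. The bracket is non-negative because $g$ is convex, and it is at most $g(z)$. As $x\to1$ we have $r\to\infty$, so the bracket tends to $g(z)$ because $p<1$. Fatou's lemma gives $K(x)\to\phi(p)$, whether or not $\phi(p)$ is finite.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

The sign of $\phi(p)-\alpha p$ yields either an upper or a lower bound on $h$.

\begin{lemma}\label{upper}
If $\phi(p)\leq\alpha p$, then $h(x)\leq1-(1-x)^p$ for all $x\in(0,1)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{upper}]
By Lemma \ref{power}, $\A g\leq0$. Lemma \ref{tool} then gives $h(x)=\E_x[g(X_\infty)]\leq g(x)$.
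\end{proof}

\begin{lemma}\label{lower}
If $\phi(p)>\alpha p$, there is $\lambda>0$ such that, for all $x\in(0,1)$,
\[h(x)\geq\frac{e^{\lambda g(x)}-1}{e^\lambda-1}>0.\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lower}]
Let $f:=e^{\lambda g}$ with $\lambda>0$. Use $e^t-1\geq t+t^2/2$, valid for $t\geq0$, for the first increment in \eqref{jumps}, and $e^t-1\geq t$ for the second. This gives
\[\frac{D_zf(x)}{\lambda f(x)}\geq D_zg(x)+\frac{\lambda}{2}\,x(1-x)^{2p}g(z)^2.\]
Integrate against $\nu$. Since $\int g(z)^2\nu(dz)\geq mp^2$ and $Sf=\lambda f\,Sg$, Lemma \ref{power} yields
\[\frac{\A f(x)}{\lambda f(x)}\geq x(1-x)^p\left[K(x)+\frac{\lambda mp^2}{2}(1-x)^p-\alpha p\right].\]
The first two terms in the bracket are non-negative. As $\phi(p)>\alpha p$, the first exceeds $\alpha p$ on some interval $(1-\varepsilon,1)$, where $\varepsilon\in(0,1)$ does not depend on $\lambda$. The second exceeds $\alpha p$ on $(0,1-\varepsilon]$ once $\lambda>2\alpha/(mp\,\varepsilon^p)$. For such a $\lambda$ we have $\A f\geq0$ on all of $(0,1)$, and by Lemma \ref{tool},
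\[1+(e^\lambda-1)h(x)=\E_x[f(X_\infty)]\geq e^{\lambda g(x)}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For each $z\in(0,1]$, the ratio $(1-(1-z)^p)/p$ increases to $-\log(1-z)$ as $p$ decreases to $0$. By monotone convergence,
\begin{equation}\label{limit}
\phi(p)/p\uparrow\alpha^\star\quad\text{as }p\downarrow0.
\end{equation}
If $\alpha<\alpha^\star$, Lemma \ref{lower} applies for small $p$, so $0<h(x)\leq x<1$. If $\alpha\geq\alpha^\star$, Lemma \ref{upper} applies for every $p\in(0,1)$, and letting $p\to0$ gives $h(x)=0$.
\end{proof}

\begin{remark}\label{atom}
Suppose that $\Lambda$ also has an atom of mass $\sigma>0$ at $0$. Then $\alpha^\star=\infty$, and \eqref{SDE} has the extra term $\int_0^t\sqrt{\sigma X_s(1-X_s)}\,dB_s$, with $B$ an independent Brownian motion. Theorem \ref{main} remains true. Indeed, after adding $\frac\sigma2x(1-x)f''(x)$ to $Jf(x)$, It\^o's formula gives \eqref{ito} for every $f\in C^2([0,1])$. As before, $X_\infty\in\{0,1\}$ and $h(x)\leq x$. For the convex function $f(x)=e^{\lambda x}$ with $\lambda>2\alpha/\sigma$,
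\[\A f(x)\geq\lambda x(1-x)f(x)\,(\lambda\sigma/2-\alpha)\geq0.\]
Hence $h(x)\geq(e^{\lambda x}-1)/(e^\lambda-1)>0$ for $x\in(0,1)$.
\end{remark}

Finally, the same two bounds determine the order of the chance that a rare advantageous allele takes over.

\begin{remark}
Return to $\Lambda(\{0\})=0$, let $\alpha<\alpha^\star$, and set $\theta:=\sup\{p\in(0,1):\phi(p)>\alpha p\}\in(0,1]$. Then
\[\PP_x[X_\infty=0]=(1-x)^{\theta+o(1)}\quad\text{as }x\to1.\]
Indeed, for $p<\theta$, the monotonicity in \eqref{limit} and Lemma \ref{lower} give $1-h(x)\leq\lambda(1-x)^p/(1-e^{-\lambda})$ for some $\lambda=\lambda(p)$. For $\theta<p<1$, Lemma \ref{upper} gives $1-h(x)\geq(1-x)^p$. If $\theta=1$, use $1-h(x)\geq1-x$ instead. For the first measure in Example \ref{ex}, $\phi(p)=p/(1+p)$, so $\theta=\min(1,\alpha^{-1}-1)$ for $0<\alpha<1$.

When it is finite, $\phi$ is the Laplace exponent of the subordinator that describes the singletons of the $\Lambda$-coalescent (Pitman \cite[Proposition 26]{P}). In these terms, \eqref{limit} is the observation, made at the end of \cite{F}, that $\alpha^\star$ is the mean of this subordinator at time $1$.
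\end{remark}

\end{document}
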